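\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\bd}{\partial_{\infty}X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\title{The H\"older exponent of Anosov limit maps via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Let $\rho$ be a $1$-Anosov representation of a non-elementary hyperbolic group. We give a short proof of Tsouvalas' theorem, which expresses the H\"older exponent of the limit map of $\rho$ through eigenvalues and stable translation lengths, and asserts that the exponent is attained when the action on the span of the limit set is irreducible or $2$-Anosov. A trace computation replaces the Abels--Margulis--Soifer theorem, and a change of norm takes care of representations which are not semisimple. We also show by an example that the $2$-Anosov hypothesis has to be placed on the span of the limit set.
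\end{abstract}

\maketitle

\section{Introduction}

An Anosov representation of a hyperbolic group, in the sense of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, comes with a H\"older continuous equivariant map from the boundary of the group to a flag manifold. Tsouvalas \cite{Ts} determined the optimal H\"older exponent of this map. The purpose of this note is to prove his theorem by elementary means.

\begin{definition}
A map $f:(Z,\mathsf d)\to(Z',\mathsf d')$ of metric spaces is $\beta$-H\"older if $\mathsf d'(f(x),f(y))\leq C\mathsf d(x,y)^{\beta}$ for some $C$ and all $x,y\in Z$. Its H\"older exponent $\alpha_f(\mathsf d,\mathsf d')$ is the supremum of all such $\beta>0$. The exponent is attained if $f$ is $\alpha_f(\mathsf d,\mathsf d')$-H\"older.
\end{definition}

We fix a non-elementary hyperbolic group $\Gamma$, acting properly and cocompactly by isometries on a proper geodesic space $(X,d_X)$ with basepoint $x_0$. We write
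$$|\gamma|=d_X(x_0,\gamma x_0),\qquad |\gamma|_\infty=\lim_{n\to\infty}\tfrac1n|\gamma^n|,$$
and $\Gamma_\infty$ for the set of elements of infinite order. The boundary $\bd$ carries a visual metric $d_a$, $a>1$: the distance $d_a(x,y)$ is within a bounded factor of $a^{-(x\cdot y)}$, where $(x\cdot y)$ is the Gromov product at $x_0$.

Let $\K$ be $\R$ or $\mathbb C$, and let $d_\PP$ be the angle metric on $\PP(\K^d)$. The singular values of a matrix are denoted $\sigma_1\geq\sigma_2\geq\cdots$, and the moduli of its eigenvalues $\ell_1\geq\ell_2\geq\cdots$. A representation $\rho:\Gamma\to\GL_d(\K)$ is \emph{$k$-Anosov} if $\frac{\sigma_k}{\sigma_{k+1}}(\rho(\gamma))\geq ce^{\varepsilon|\gamma|}$ for some $c,\varepsilon>0$ and all $\gamma\in\Gamma$. This agrees with the original definition by \cite{KLP2,BPS}.

\begin{theorem}[Tsouvalas {\cite[Thm. 1.2]{Ts}}]\label{main}
Suppose that $\rho:\Gamma\to\GL_d(\K)$ is $1$-Anosov, with limit map $\xi^1_\rho:\bd\to\PP(\K^d)$, and let $V\subset\K^d$ be the span of $\xi^1_\rho(\bd)$. Then $\xi^1_\rho$ is H\"older continuous, and
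$$\alpha_{\xi^1_\rho}(d_a,d_\PP)=\frac{\alpha}{\log a},\qquad\text{where}\quad \alpha:=\inf_{\gamma\in\Gamma_\infty}\frac{\log\ell_1(\rho(\gamma))-\log\ell_2(\rho|_V(\gamma))}{|\gamma|_\infty}.$$
The exponent is attained if $\rho|_V$ is irreducible or $2$-Anosov.
\end{theorem}

The main point of the theorem is to pass from eigenvalues to norms for the representation $\wedge^2(\rho|_V)$. We do this on each irreducible factor $\pi$. If the norms $\|\pi(\gamma_n)\|$ were too large, a normalized limit $T\neq0$ of the matrices $\pi(\gamma_n)$ would satisfy $\tr(\pi(f)T)=0$ for all $f\in\Gamma$, which Burnside's theorem forbids. On any given ball of $\Gamma$ the off-diagonal blocks are negligible in a suitable norm. Such a ball is all that is needed for a contraction inequality on $\bd$, which we then iterate.

\subsection{The hypothesis for attaining the exponent}
The last assertion of Theorem \ref{main} covers every irreducible $\rho$, and every $2$-Anosov $\rho$ with $V=\K^d$. It is the assertion proved in \cite{Ts}, where the abstract assumes $V=\K^d$ and the proof begins by restricting to $V$. The displayed statement of \cite[Thm. 1.2]{Ts} asks only that $\rho$, rather than $\rho|_V$, be $2$-Anosov. The following example shows that the restriction cannot be omitted.

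\begin{proposition}\label{example}
There is a $\{1,2\}$-Anosov representation of the free group $F_2$ into $\SL_6(\R)$ whose limit map in $\PP(\R^6)$ has H\"older exponent $1$ for a suitable visual metric, and is not Lipschitz.
\end{proposition}

\subsection{Related work}
The upper bound for the exponent goes back to Sambarino \cite{Sam}, for irreducible representations of convex cocompact groups of isometries of $\mathsf{CAT}(-1)$ spaces. Lemma \ref{upper} is a coordinate-free version of this bound and of its extension in \cite[\S5]{Ts}. Eigenvalue formulas for the regularity of limit sets were obtained by Guichard \cite{Gui} and Zhang--Zimmer \cite{ZhZ}. Cantrell--Reyes \cite{CR} compare optimal growth constants for norms and eigenvalues of Anosov representations, and for their gaps in the Borel Anosov case.

From \cite{Ts} we keep the idea of working with the irreducible factors of the exterior square. The proof given there controls these factors by the Abels--Margulis--Soifer theorem \cite{AMS} and its simultaneous version due to Kassel--Potrie \cite{KP}. It then bounds the off-diagonal blocks by an induction that uses two singular value estimates from \cite{Ts20}, and returns to the boundary through the action on triples and a lemma of Pozzetti--Sambarino--Wienhard \cite{PSW}. We use none of these results. Besides standard hyperbolic geometry, the proof of Theorem \ref{main} relies only on the basic facts recalled in \S\ref{anosov} and \S\ref{algebra}. The induction in \cite{Ts} also gives a polynomial error term for singular values \cite[Thm. 1.3]{Ts}, which we neither need nor reprove.

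Bounding an irreducible matrix group through its traces is a classical device of Burnside. Reduction to irreducible blocks and adapted norms are standard in work on the joint spectral radius, see Berger--Wang \cite{BW} and Elsner \cite{Els}, and Section \ref{decay} can be viewed as a weighted analogue of the Berger--Wang theorem. Conjugating a representation towards its semisimplification is also a familiar tool for Anosov representations \cite[\S2]{GGKW}.

\section{Background}

\subsection{Gromov products}
We refer to \cite[III.H and III.$\Gamma$]{BH}. The product $(x\cdot y)=\frac12(d_X(x,x_0)+d_X(y,x_0)-d_X(x,y))$ is extended to $\overline X=X\cup\bd$ as the supremum of its lower limits along sequences in $X$. It is infinite exactly when $x=y\in\bd$. There is $\delta\geq0$ such that
\begin{equation}\label{hyp}
(x\cdot y)\geq\min\{(x\cdot z),(z\cdot y)\}-\delta\qquad\forall\,x,y,z\in\overline X,
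\end{equation}
and such that the limit points of $(x_n\cdot y_n)$ are within $\delta$ of $(x\cdot y)$ whenever $x_n\to x$ and $y_n\to y$ in $\overline X$. As $\Gamma$ is non-elementary, $\bd$ has no isolated points, and all orbits in $\bd$ are dense and infinite. For $\gamma\in\Gamma_\infty$ we put $\gamma^\pm=\lim_{n\to+\infty}\gamma^{\pm n}x_0$.

\medskip
\noindent{\bf Convention:} In Gromov products and in limits, $\gamma\in\Gamma$ stands for $\gamma x_0$. The sign $\approx$ denotes equality up to an additive error bounded in terms of $\delta$.
\medskip

For $\gamma\in\Gamma$ and $x,y\in\overline X$ we have
\begin{align}
(\gamma x\cdot\gamma y)&\approx(x\cdot y)+|\gamma|-(x\cdot\gamma^{-1})-(y\cdot\gamma^{-1}),\label{G1}\\
(\gamma x\cdot\gamma)&\approx|\gamma|-(x\cdot\gamma^{-1}),\label{G2}\\
(\gamma x\cdot\gamma y)&\geq(x\cdot y)-|\gamma|.\label{G3}
\end{align}
Indeed, on $X$ the first two are exact identities and the third follows from the triangle inequality; one then passes to limits. The next lemma is well known.

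\begin{lemma}\label{length}
For every $\gamma\in\Gamma$ we have $|\gamma|_\infty\geq|\gamma|-2(\gamma\cdot\gamma^{-1})-2\delta$.
\end{lemma}

\begin{proof}
Put $D=(\gamma\cdot\gamma^{-1})+\delta$. We may assume that $|\gamma|>2D$. If $(\gamma^k\cdot\gamma^{-1})\leq D$, as is the case for $k=0$, then $(\gamma^{k+1}\cdot\gamma)=|\gamma|-(\gamma^k\cdot\gamma^{-1})>D$, and \eqref{hyp} forces $(\gamma^{k+1}\cdot\gamma^{-1})\leq D$. Hence $|\gamma^{k+1}|-|\gamma^k|=|\gamma|-2(\gamma^k\cdot\gamma^{-1})\geq|\gamma|-2D$ for all $k\geq0$.
\end{proof}

\subsection{Anosov representations}\label{anosov}
A $1$-Anosov representation $\psi:\Gamma\to\GL_d(\K)$ has continuous, injective, equivariant limit maps $\xi^1_\psi$ and $\xi^{d-1}_\psi$, which assign a line and a hyperplane to each point of $\bd$. The annihilator of $\xi^{d-1}_\psi$ is the first limit map of the dual representation. We use the following standard properties, see \cite{GGKW,KLP1}; they are often taken as the definition, as in \cite[Def. 1.1]{ZZ}.

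\medskip
\noindent(i) \emph{Transversality:} $\xi^1_\psi(x)\not\subset\xi^{d-1}_\psi(y)$ if $x\neq y$.

\noindent(ii) \emph{Dynamics:} if $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, with $x,y\in\bd$, then $\psi(\gamma_n)p\to\xi^1_\psi(x)$ for each line $p\not\subset\xi^{d-1}_\psi(y)$. For $\gamma\in\Gamma_\infty$, the eigenvalue of $\psi(\gamma)$ on $\xi^1_\psi(\gamma^+)$ has modulus $\ell_1(\psi(\gamma))$.
\medskip

In the situation of (ii), any limit point $T$ of $\psi(\gamma_n)/\|\psi(\gamma_n)\|$ satisfies
\begin{equation}\label{rankone}
\im T=\xi^1_\psi(x),\qquad\ker T=\xi^{d-1}_\psi(y).
\end{equation}
Indeed, $T$ has rank one because $\frac{\sigma_2}{\sigma_1}(\psi(\gamma_n))\to0$. Applying (ii) to a generic line identifies its image, and the same argument for the dual representation and the sequence $\gamma_n^{-1}$ identifies its kernel.

\subsection{Irreducible representations}\label{algebra}
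We need two classical facts about finite-dimensional representations of an arbitrary group. By \emph{Burnside's theorem} \cite[XVII, \S3]{Lang}, the image of an irreducible complex representation spans the full matrix algebra. By \emph{Chevalley's theorem} \cite[p. 88]{Che}, a tensor product of semisimple representations in characteristic zero is semisimple. The latter is used only to show that irreducible representations attain their exponent.

\section{Two lemmata}\label{lemmata}

In Sections \ref{lemmata}--\ref{proofmain}, $\rho$, $V$ and $\alpha$ are as in Theorem \ref{main}, and
$$\tau:=\wedge^2(\rho|_V),\qquad w(\gamma):=e^{-\alpha|\gamma|}\|\rho(\gamma)\|^2.$$
We have $\dim V\geq2$ since $\xi^1_\rho$ is injective, and $\alpha>0$ since $\rho$ is $1$-Anosov and $\ell_2(\rho|_V(\gamma))\leq\ell_2(\rho(\gamma))$. By \S\ref{anosov} (ii), $\ell_1(\tau(\gamma))=\ell_1(\rho(\gamma))\ell_2(\rho|_V(\gamma))$. So $\alpha$ is the largest number for which
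\begin{equation}\label{alpha}
\ell_1(\tau(\gamma))\leq e^{-\alpha|\gamma|_\infty}\ell_1(\rho(\gamma))^2\qquad\forall\,\gamma\in\Gamma;
\end{equation}
for torsion elements both sides are $1$.

Choose a unit vector $v_x\in\xi^1_\rho(x)$ for each $x\in\bd$. Since $\|v_x\wedge v_y\|=\sin d_\PP(\xi^1_\rho(x),\xi^1_\rho(y))$, the limit map is $\frac{\beta}{\log a}$-H\"older if and only if
\begin{equation*}\tag{$H_\beta$}
\|v_x\wedge v_y\|=O\big(e^{-\beta(x\cdot y)}\big)\quad\text{uniformly in }x,y\in\bd.
\end{equation*}
By equivariance, every norm $N$ on $\wedge^2V$ satisfies
\begin{equation}\label{equiv}
N(v_{\gamma x}\wedge v_{\gamma y})=\frac{N\big(\tau(\gamma)(v_x\wedge v_y)\big)}{\|\rho(\gamma)v_x\|\,\|\rho(\gamma)v_y\|}.
\end{equation}

\begin{lemma}\label{upper}
If $(H_\beta)$ holds and $\gamma\in\Gamma_\infty$, then $\|\tau(\gamma^n)\|=O\big(e^{-\beta|\gamma^n|}\|\rho(\gamma^n)\|^2\big)$ as $n\to+\infty$.
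\end{lemma}

\begin{proof}
For fixed $x,y\in\bd\smallsetminus\{\gamma^-\}$, \eqref{G1} gives $(\gamma^nx\cdot\gamma^ny)\geq|\gamma^n|-O(1)$. By \eqref{equiv} and $(H_\beta)$, the claimed bound holds for $\|\tau(\gamma^n)(v_x\wedge v_y)\|$. Since $\gamma^-$ is not isolated, the vectors $v_x$ with $x\neq\gamma^-$ span $V$, so finitely many such $v_x\wedge v_y$ form a basis of $\wedge^2V$.
\end{proof}

The second lemma bounds the denominator in \eqref{equiv} from below.

\begin{lemma}\label{zoom}
There is $K\geq1$ with the following property. If $L\geq0$ and $x,y\in\bd$ satisfy $(x\cdot y)\geq L$, then there is $\gamma\in\Gamma$ such that
$$L-K\leq|\gamma|\leq L\qquad\text{and}\qquad\|\rho(\gamma)v_z\|\geq K^{-1}\|\rho(\gamma)\|\ \text{ for }z\in\{\gamma^{-1}x,\gamma^{-1}y\}.$$
\end{lemma}

\begin{proof}
Fix $R$ such that $\Gamma x_0$ is $R$-dense in $X$. If $L\leq R$, take $\gamma=e$. Otherwise take $\gamma x_0$ within distance $R$ of the point at time $L-R$ on a geodesic ray from $x_0$ to $x$. Then $L-2R\leq(x\cdot\gamma)\leq|\gamma|\leq L$, and $(y\cdot\gamma)\geq L-2R-\delta$ by \eqref{hyp}. By \eqref{G2}, both values of $z$ satisfy $(z\cdot\gamma^{-1})\leq D$, where $D$ depends only on $R$ and $\delta$.

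It remains to exclude sequences with $(z_n\cdot\gamma_n^{-1})\leq D$ and $\|\rho(\gamma_n)v_{z_n}\|/\|\rho(\gamma_n)\|\to0$. For such a sequence $|\gamma_n|\to\infty$. After extraction, $\gamma_n$ converges, $\gamma_n^{-1}\to u\in\bd$, $z_n\to z\neq u$, and $\rho(\gamma_n)/\|\rho(\gamma_n)\|\to T$. Then $\xi^1_\rho(z)\subset\ker T=\xi^{d-1}_\rho(u)$ by \eqref{rankone}, contrary to transversality.
\end{proof}

\section{From eigenvalues to norms}\label{decay}

The following proposition is the heart of the proof.

\begin{proposition}\label{trace}
Let $\pi$ be a representation of $\Gamma$ with $\ell_1(\pi(\gamma))\leq\ell_1(\tau(\gamma))$ for all $\gamma\in\Gamma$. If $\pi$ is either an irreducible complex representation or $1$-Anosov, then $\|\pi(\gamma)\|/w(\gamma)$ is bounded on $\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $\|\pi(\gamma_n)\|/w(\gamma_n)\to\infty$. Then $|\gamma_n|\to\infty$, and after extraction
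$$\gamma_n\to x\in\bd,\qquad\gamma_n^{-1}\to y\in\bd,\qquad\frac{\pi(\gamma_n)}{\|\pi(\gamma_n)\|}\to T\neq0.$$
Fix $f\in\Gamma$ with $fx\neq y$. The sequences $f\gamma_n$ and $(f\gamma_n)^{-1}$ converge to the distinct points $fx$ and $y$, so $|f\gamma_n|_\infty\geq|\gamma_n|-O(1)$ by Lemma \ref{length}. By \eqref{alpha},
$$|\tr\pi(f\gamma_n)|\leq(\dim\pi)\,e^{-\alpha|f\gamma_n|_\infty}\|\rho(f\gamma_n)\|^2=O(w(\gamma_n)),$$
with a constant that may depend on $f$. Dividing by $\|\pi(\gamma_n)\|$ and letting $n\to\infty$, we find that
\begin{equation}\label{vanish}
\varphi(f):=\tr(\pi(f)T)\quad\text{vanishes whenever }fx\neq y.
\end{equation}

Suppose that $\pi$ is $1$-Anosov, and pick $f$ with $fx\neq y$. By \eqref{rankone}, $\pi(f)T$ has image $\xi^1_\pi(fx)$, and by transversality this line is not in its kernel. So its trace is nonzero, contradicting \eqref{vanish}.

Suppose that $\pi$ is irreducible. Then $\varphi$ is not identically zero, by Burnside's theorem. For $h\in\Gamma$, the translate $f\mapsto\varphi(h^{-1}f)$ is supported in $\{f:fx=hy\}$. As the orbit of $y$ is infinite, we obtain infinitely many nonzero translates with pairwise disjoint supports, and these are linearly independent. But each translate is a linear function of the matrix $\pi(f)$, so they all lie in a space of dimension at most $(\dim\pi)^2$. This is again a contradiction.
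\end{proof}

\begin{corollary}\label{norm}
There is $C>0$ such that for every $L\geq0$ some norm $N$ on $\wedge^2V$ satisfies
$$N(\tau(\gamma)\omega)\leq C\,w(\gamma)N(\omega)\qquad\text{for all }\omega\in\wedge^2V\text{ and }|\gamma|\leq L.$$
If $\rho|_V$ is irreducible or $2$-Anosov, then one norm $N$ serves for all $L$.
\end{corollary}

\begin{proof}
Complexify $\tau$ if $\K=\R$; the norms constructed below are then restricted to $\wedge^2V$. Choose coordinates in which $\tau$ is block upper triangular with $k$ irreducible diagonal blocks, and let $\tau^{ss}$ be its block diagonal part. Proposition \ref{trace} applies to each block, so there is $C$ with $\|\tau^{ss}(\gamma)\|<Cw(\gamma)$ for all $\gamma\in\Gamma$.

Let $A_t$ be the block scalar matrix $\mathrm{diag}(tI,t^2I,\ldots,t^kI)$. As $t\to0$, the matrix $A_t^{-1}\tau(\gamma)A_t$ tends to $\tau^{ss}(\gamma)$. For small $t>0$ its norm is therefore less than $Cw(\gamma)$ for each of the finitely many $\gamma$ with $|\gamma|\leq L$. Take $N(\omega)=\|A_t^{-1}\omega\|$.

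If $\rho|_V$ is irreducible, then $\tau$ and its complexification are semisimple by Chevalley's theorem, so we can arrange that $\tau=\tau^{ss}$ and take $t=1$. If $\rho|_V$ is $2$-Anosov, then $\tau$ is $1$-Anosov, since $\frac{\sigma_1}{\sigma_2}(\wedge^2g)=\frac{\sigma_2}{\sigma_3}(g)$, and Proposition \ref{trace} applies to $\tau$ itself.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

If $(H_\beta)$ holds, then taking $n$-th roots in Lemma \ref{upper} gives \eqref{alpha} with $\beta$ in place of $\alpha$. Hence $\beta\leq\alpha$.

For the converse, given $L\geq0$, let $N$ be a norm provided by Corollary \ref{norm}, and consider the bounded non-increasing function
$$m(s):=\sup\big\{N(v_x\wedge v_y):x,y\in\bd,\ (x\cdot y)\geq s\big\},\qquad s\geq0.$$
Suppose that $(x\cdot y)\geq s+L$. Take $\gamma$ from Lemma \ref{zoom} and put $x'=\gamma^{-1}x$, $y'=\gamma^{-1}y$. Then $(x'\cdot y')\geq s$ by \eqref{G3}, so \eqref{equiv} gives
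$$N(v_x\wedge v_y)\leq\frac{Cw(\gamma)N(v_{x'}\wedge v_{y'})}{K^{-2}\|\rho(\gamma)\|^2}\leq CK^2e^{-\alpha(L-K)}m(s).$$
Thus, with the constant $B:=CK^2e^{\alpha K}$, \emph{which does not depend on $L$}, we have
\begin{equation}\label{contract}
m(s+L)\leq Be^{-\alpha L}m(s)\qquad\forall\,s\geq0.
\end{equation}

Let $0<\beta<\alpha$, and fix $L>0$ so large that $Be^{-\alpha L}\leq e^{-\beta L}$. Iterating \eqref{contract} gives $m(nL)\leq e^{-\beta nL}m(0)$ for all $n\geq0$, hence $m(s)\leq e^{-\beta(s-L)}m(0)$ for all $s\geq0$. Since $N$ is equivalent to the Euclidean norm, $(H_\beta)$ holds. Therefore $\xi^1_\rho$ is H\"older continuous and its exponent is $\alpha/\log a$.

If $\rho|_V$ is irreducible or $2$-Anosov, then $N$, and with it $m$, can be chosen independently of $L$. Setting $s=0$ in \eqref{contract} gives $m(L)\leq Bm(0)e^{-\alpha L}$ for all $L\geq0$, which is $(H_\alpha)$. \qed

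\section{A $\{1,2\}$-Anosov representation whose exponent is not attained}

This section is not used in the proof of Theorem \ref{main}. As in \cite[Thm. 1.6]{Ts}, the obstruction is a Jordan block; a surface group example with exponent $1$ is attributed to Gu\'eritaud in the closing remarks of \cite{Ts}. We add a direct summand which creates a second gap without changing the limit map.

\begin{proof}[Proof of Proposition \ref{example}]
Let $\Gamma=F_2=\langle b,c\rangle$, and let $j:\Gamma\to\SL_2(\R)$ be faithful and convex cocompact, with $j(b)=\mathrm{diag}(\lambda,\lambda^{-1})$, $\lambda>1$, in the standard basis $(p,q)$. Let $X$ be the convex hull of its limit set in the hyperbolic plane, with the visual metric $e^{-(x\cdot y)}$ on $\bd$. Then $|\gamma|=2\log\sigma_1(j(\gamma))+O(1)$.

Give $W=\R e_0\oplus\Sym^2\R^2$ the basis $e_0$, $e_1=p^2$, $e_2=pq$, $e_3=q^2$. Define $\psi:\Gamma\to\SL(W)$ by $\psi(c)=1\oplus\Sym^2j(c)$ and
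$$\psi(b):\quad e_0\mapsto e_0,\quad e_1\mapsto\lambda^2e_1,\quad e_2\mapsto e_2+e_0,\quad e_3\mapsto\lambda^{-2}e_3,$$
and set $\rho=\psi\oplus j$. Rescaling $e_0$ produces conjugates of $\rho$ which converge to $1\oplus\Sym^2j\oplus j$. For the natural inner product, the latter has singular values $\sigma^2,\sigma,1,1,\sigma^{-1},\sigma^{-2}$ at $\gamma$, where $\sigma=\sigma_1(j(\gamma))$, so it is $\{1,2\}$-Anosov. This condition is open \cite{Lab,GW} and invariant under conjugation, so it holds for $\rho$.

Since the orbit of $b^+$ is dense, $V$ is the smallest invariant subspace containing $\xi^1_\rho(b^+)=\R e_1$. In particular $V\subset W$. The vectors $e_1,\psi(c)e_1,\psi(c^2)e_1$ are the squares of three pairwise non-proportional vectors of $\R^2$, so they span $\Sym^2\R^2$. Hence $V$ also contains $e_0=\psi(b)e_2-e_2$, and $V=W$.

The eigenvalues of $\psi(\gamma)$ have moduli $e^{|\gamma|_\infty},1,1,e^{-|\gamma|_\infty}$, so the exponent is $1$ by Theorem \ref{main}. However,
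$$\tau(b^n)(e_1\wedge e_2)=\lambda^{2n}e_1\wedge(e_2+ne_0),\qquad\text{while}\qquad e^{-|b^n|}\|\rho(b^n)\|^2=O(\lambda^{2n}).$$
By Lemma \ref{upper}, $(H_1)$ fails, that is, $\xi^1_\rho$ is not Lipschitz.
\end{proof}

\end{document}
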